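\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Universality for skeletons of smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the metric graphs that arise as skeletons of smooth algebraic plane curves of degree $d$. We determine this set in an explicit neighborhood of the complete graph, where it is governed by the tropical Grassmannian $\mathrm{Gr}(3,d)$. We then prove that every tropical variety defined over the integers appears locally as an affine slice of this set, consisting of trivalent graphs. It follows that being the skeleton of a smooth plane curve depends on the characteristic and is NP-hard to decide, even for trivalent graphs.
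\end{abstract}

\maketitle

\section{Introduction}

A smooth projective curve over a non-Archimedean field has a \emph{skeleton}, a metric graph that records how the curve degenerates. For a plane curve the skeleton is sometimes easy to see. If the valuations of the coefficients induce a unimodular triangulation of the Newton polygon $\Delta$, then the curve tropicalizes to a smooth tropical plane curve, and the skeleton sits inside it.

Brodsky, Joswig, Morrison and Sturmfels \cite{BJMS} introduced the space $\MM_\Delta$ of metric graphs obtained in this way. It lies in the tropicalization of the moduli space $\MMM_\Delta$ of nondegenerate curves \cite{CV}, inside the moduli space $\MM_g$ of metric graphs of genus $g$:
\[\MM_\Delta\subseteq\trop(\MMM_\Delta)\subseteq\MM_g.\]
Coles, Dutta, Jiang, Morrison and Scharf \cite{CDJMS} proved that the first two spaces have the same dimension for every nonhyperelliptic $\Delta$. They are nevertheless different. Already for quartics, $\MM_\Delta$ fills less than $30\%$ of $\trop(\MMM_\Delta)=\MM_3$ \cite{BJMS}. Hahn, Markwig, Ren and Tyomkin \cite{HMRT} closed this gap for trivalent graphs of genus $3$, apart from the skeletons of hyperelliptic curves, by replacing $\RR^2$ with other tropical planes; see also \cite{MZ} for trigonal curves of low genus.

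These results leave open the problem of describing $\trop(\MMM_\Delta)$ itself, and they suggest that there might be a combinatorial answer, at least for trivalent graphs. We treat the basic case $\Delta=\conv((0,0),(d,0),(0,d))$. We solve the problem in a full-dimensional region, and use the solution to show that the general problem contains that of solving arbitrary polynomial equations.

Throughout, $K$ is an algebraically closed field, complete with respect to a surjective valuation $\val:K^*\to\RR$, with valuation ring $R$ and residue field $k$. Let $d\geq4$ and $g=\binom{d-1}{2}$. We write $\TT_d(K)\subseteq\MM_g$ for the set of skeletons of smooth plane curves of degree $d$ over $K$. This is $\trop(\MMM_\Delta)$ for the triangle above.

\begin{defn}
A metric graph of \emph{complete type} consists of disjoint compact metric trees $T_1,\dots,T_d$, possibly points, and one \emph{connecting edge} $e_{ij}=e_{ji}$ from $T_i$ to $T_j$ for each pair $i\ne j$. We require each leaf of each $T_i$ to lie on at least two connecting edges. Let $\delta$ be the largest diameter of the trees. The graph is \emph{stretched} if every connecting edge is longer than $d^3\delta$.
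\end{defn}

Such a graph has genus $g$, and contracting its trees gives the complete graph on $d$ vertices. An arrangement of $d$ lines in $\PP^2_K$ in general position, meaning that no three are concurrent, also determines $d$ trees. The $i$th is the skeleton of the $i$th line, marked at its $d-1$ intersections with the others. The collections of trees that arise are parametrized by the tropical Grassmannian $\mathrm{Gr}(3,d)$ modulo its lineality space \cite{SS,HJJS}. Our first main result identifies this space inside $\TT_d(K)$.

\begin{theorem}\label{thm:grass}
A stretched graph of complete type is the skeleton of a smooth plane curve of degree $d$ over $K$ if and only if $T_1,\dots,T_d$ are the trees of an arrangement of $d$ lines in general position over $K$.
\end{theorem}

These graphs form a subset of $\TT_d(K)$ of dimension $(2d-8)+\binom d2$, which equals $\dim(\MMM_\Delta)$. For $d\geq5$ they are not planar, so none of them lies in $\MM_\Delta$.

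Our main theorem says that $\TT_d(K)$ is arbitrarily complicated, even in the interior of a maximal cone of $\MM_g$. We say that $K$ has \emph{equal characteristic} if $K$ and $k$ have the same characteristic. For a closed subscheme $Y$ of the torus $\mathbb{G}_m^n$ over $\ZZ$, let $\trop(Y_K)=\{\val(X):X\in Y(K)\}\subseteq\RR^n$.

\begin{theorem}\label{thm:main}
Let $Y$ be a closed subscheme of $\mathbb{G}_m^n$ over $\ZZ$. For every sufficiently large $d$ there are a trivalent graph of genus $\binom{d-1}2$ and an injective affine family $\Gamma(u)$ of metrics on it, defined for $u$ near $0\in\RR^n$, with the following property. For every $K$ of equal characteristic and all $u$ sufficiently close to $0$,
\[\Gamma(u)\in\TT_d(K)\quad\Longleftrightarrow\quad u\in\trop(Y_K).\]
In particular, $\Gamma(0)$ is the skeleton of a smooth plane curve over $K$ if and only if $Y(k)\neq\emptyset$.
\end{theorem}

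\begin{cor}\label{cor:main}
Let $K$ have equal characteristic.
\begin{enumerate}
\item For every finite set $S$ of primes there is a trivalent metric graph that is the skeleton of a smooth plane curve over $K$ exactly when the characteristic lies in $S$. There is another for which this holds exactly when the characteristic does not lie in $S$.
\item Deciding whether a system of polynomial equations with integer coefficients has a solution in $k$ reduces in polynomial time to deciding whether a trivalent graph with integer edge lengths is the skeleton of a smooth plane curve over $K$. In particular, the latter problem is NP-hard.
\end{enumerate}
\end{cor}

Thus $\trop(\MMM_\Delta)$ depends on the characteristic, although $\MM_\Delta$ does not. Example \ref{ex:fano} shows that this happens already for $d=7$. We do not describe $\TT_d(K)$ outside the stretched region, and we do not know whether it depends on the characteristic for $d=5,6$.

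Theorem \ref{thm:main} belongs to the line of universality results of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}, brought to tropical geometry by Katz and Payne \cite{KP}. The closest earlier result is due to Cartwright \cite{Cartwright}. He attaches to a rank $3$ matroid a graph \emph{together with a divisor} of rank $2$, and relates lifting the divisor to realizing the matroid. In our problem no divisor is given, the curve must be a smooth plane curve, and the graph must be trivalent.

Two ideas deal with these differences. First, the hyperplane bundle of a smooth plane curve is a $(d-3)$rd root of its canonical bundle. We use this to recover the specialization of the hyperplane bundle from the graph alone; the argument is inspired by the theory of limits of spin curves \cite{Jarvis}. Second, trivalence forbids any four points of the arrangement on one of its lines from having a nondegenerate cross-ratio in $k$, and such cross-ratios are where the classical von Staudt constructions store their variables. We store the variables in small perturbations instead. Smoothing a union of lines to obtain the complete graph is a familiar construction, used for instance in \cite{CP}. The dependence of $\mathrm{Gr}(3,7)$ on the characteristic is from \cite{SS,HJJS}.

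The paper is organized as follows. Section \ref{sec:background} collects background on trees and skeletons. In Section \ref{sec:lines} we recover a line arrangement from a plane curve with a stretched skeleton. In Section \ref{sec:smoothing} we prove the converse, completing the proof of Theorem \ref{thm:grass}. In Section \ref{sec:universal} we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Discrete and Non-Archimedean Geometry}\label{sec:background}

We first recall how trees are encoded by valuations of determinants, and then state the one result on Berkovich curves that we need beyond their basic structure.

\subsection{Trees and line arrangements}

In a graph of complete type, let $p_{ij}$ be the endpoint of $e_{ij}$ on $T_i$. Let $w=(w_{abc})$ be an array of real numbers indexed by the three-element subsets of $\{1,\dots,d\}$. We say that $w$ \emph{induces} the trees if for all distinct $j,a,a',b,c$,
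\begin{equation}\label{eq:overlap}
w_{jac}+w_{ja'b}-w_{jab}-w_{ja'c}=\big\langle\,[p_{ja'},p_{ja}],\,[p_{jb},p_{jc}]\,\big\rangle.
\end{equation}
The right side is the signed length of the overlap of two oriented paths in $T_j$. By the four-point condition \cite[\S4]{SS}, an array induces a collection of marked trees exactly when the minimum of
\begin{equation}\label{eq:fourpoint}
w_{jab}+w_{jce},\qquad w_{jac}+w_{jbe},\qquad w_{jae}+w_{jbc}
\end{equation}
is attained at least twice for all distinct $j,a,b,c,e$. The trees are then unique, and each of their edge lengths is an expression of the form \eqref{eq:overlap}. The resulting graphs of complete type are trivalent exactly when every minimum in \eqref{eq:fourpoint} is attained exactly twice.

For linear forms $l_1,\dots,l_d$ in three variables, write $[abc]=\det(l_a,l_b,l_c)$. If the lines $L_i=\{l_i=0\}$ are in general position, then their trees are the ones induced by $w_{abc}=\val[abc]$. Indeed, the left side of \eqref{eq:overlap} is then the valuation of a cross-ratio of four points on $L_j$.

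\begin{lemma}\label{lem:lineality}
If two arrays induce the same trees, then their difference has the form $\kappa_a+\kappa_b+\kappa_c$ for real numbers $\kappa_1,\dots,\kappa_d$.
\end{lemma}

\begin{proof}
Let $v$ be the difference. After subtracting an array of the stated form, we may assume that $v_{134}=v_{234}=0$ and $v_{12a}=0$ for all $a$. The three sums \eqref{eq:fourpoint} formed from $v$ are equal. The relation $v_{12a}+v_{1bc}=v_{12b}+v_{1ac}$ shows that all $v_{1bc}$ vanish, and likewise all $v_{2bc}$ vanish. The relation $v_{j12}+v_{jab}=v_{j1a}+v_{j2b}$ then gives $v=0$.
\end{proof}

A vector or linear form over $K$ is \emph{primitive} if the least valuation of its entries is $0$.

\begin{lemma}\label{lem:normalize}
Suppose the trees of an arrangement in general position have diameter at most $\delta$. In suitable coordinates the lines have primitive equations with $0\le\val[abc]\leq7\delta$ for all distinct $a,b,c$.
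\end{lemma}

\begin{proof}
Every cross-ratio as in \eqref{eq:overlap} has valuation in $[-\delta,\delta]$. Take $l_1,l_2,l_3$ to be the coordinates and $l_4$ their sum, and make the other forms primitive. For $a\geq5$ the ratio of two coefficients of $l_a$ is such a cross-ratio up to sign, so the coefficients have valuation at most $\delta$. The cross-ratio $[1ab][123]/([12a][13b])$ gives $\val[1ab]\le3\delta$, and the same bound holds for $[2ab]$ and $[3ab]$. Finally, the cross-ratio $[jab][j12]/([j1a][j2b])$ gives $\val[jab]\le7\delta$.
\end{proof}

\subsection{Skeletons}

The skeleton $\Gamma$ of a smooth projective curve $C$ of genus at least $2$ is a subset of the Berkovich space $C^{\mathrm{an}}$, which retracts onto it; see \cite{BPR}. Infinitely many points of $C(K)$ retract to each vertex. The dualizing sheaf of the stable model defines a metric $\|\cdot\|$ on the canonical bundle. The slope formula, applied to this sheaf, reads as follows.

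\begin{theorem}[\cite{KRZB}, Theorem 2.6]\label{thm:slope}
Suppose the first Betti number of $\Gamma$ equals the genus of $C$, and let $\omega\neq0$ be a regular differential. Then $-\log\|\omega\|$ is continuous and piecewise affine on $\Gamma$, with integer slopes. The sum of its outgoing slopes at a point $p$ equals $\operatorname{valence}(p)-2$ minus the number of zeros of $\omega$ that retract to $p$.
\end{theorem}

Zeros are always counted with multiplicity.

\section{Recovering the lines}\label{sec:lines}

Throughout this section $C$ is a smooth plane curve of degree $d$ whose skeleton $\Gamma$ is a stretched graph of complete type. Our goal is to find a line arrangement with the trees $T_1,\dots,T_d$. We attach to each linear form a function on $\Gamma$ with fractional slopes, and study it near its minimum in Lemma \ref{lem:support}. In Lemma \ref{lem:integral} we show that its slopes on connecting edges are in fact integers. This produces the lines in Lemma \ref{lem:bump}, and we compute their trees in Proposition \ref{prop:necessary}.

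Put $r=d-3$ and fix an isomorphism $\mathcal{O}_C(r)\cong\omega_C$. For a nonzero linear form $s$, define
\[f_s=-\tfrac1r\log\|s^r\|:\Gamma\to\RR.\]
Then $f_s-f_{s'}=\val(s/s')$, which has integer slopes. It also follows that $f_{s_1+\dots+s_m}\ge\min_i f_{s_i}$, with equality wherever the minimum is attained only once. By Theorem \ref{thm:slope}, the slopes of $f_s$ lie in $\frac1r\ZZ$, and
\begin{equation}\label{eq:laplace}
\text{sum of the outgoing slopes of $f_s$ at $p$}=\frac{\operatorname{valence}(p)-2}{r}-\#\{\text{zeros of $s$ retracting to $p$}\}.
\end{equation}
In particular $f_s$ is concave on each connecting edge, and its slope changes along that edge only by integers. Let $\sigma_{ij}$ be the slope of $f_s$ leaving $T_i$ along $e_{ij}$, and let $z_i$ be the number of zeros of $s$ that retract to $T_i$. The numbers $\operatorname{valence}(p)-2$ for $p\in T_i$ add up to $(d-1)-2=r$. Summing \eqref{eq:laplace} over $T_i$ therefore gives
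\begin{equation}\label{eq:flux}
\sum_{j\ne i}\sigma_{ij}=1-z_i.
\end{equation}

Scale $s$ so that $\min f_s=0$. By concavity the minimum is attained on some tree $T_{i_0}$. Let $S$ be the smallest set of indices that contains $i_0$ and contains $j$ whenever $i\in S$ and $\sigma_{ij}=0$. Let $\Lambda>d^3\delta$ be the length of the shortest connecting edge.

\begin{lemma}\label{lem:support}
The following hold.
\begin{enumerate}
\item The function $f_s$ varies by at most $d\delta$ on each tree.
\item If $\sigma_{ij}<0$, then $f_s(p_{ij})\geq\Lambda/r$.
\item If $i\in S$, then $\sigma_{ij}\ge0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a general value $c$, sum \eqref{eq:laplace} over the set $\{f_s<c\}$. The slopes leaving this set are positive, and their sum is at most $(2g-2)/r=d$. So every slope has absolute value at most $d$, which gives (1).

If $\sigma_{ij}<0$, then by concavity $f_s$ has slope at most $-1/r$ along all of $e_{ij}$. Since $f_s\geq0$, this gives (2).

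If $\sigma_{ij}=0$, then $f_s(p_{ji})\le f_s(p_{ij})$ by concavity. Each $i\in S$ is reached from $i_0$ by such steps through at most $d$ trees. By (1) we get $f_s\le d^2\delta<\Lambda/r$ on $T_i$, and (3) follows from (2).
\end{proof}

\begin{lemma}\label{lem:integral}
All the slopes $\sigma_{ij}$ are integers.
\end{lemma}

\begin{proof}
Let $\mu_{ij}\in[0,1)$ be the fractional part of $\sigma_{ij}$. It does not depend on $s$. Since $\sigma_{ij}+\sigma_{ji}$ is an integer, either $\mu_{ij}=\mu_{ji}=0$, or both are positive with sum $1$. In the second case we call the edge $e_{ij}$ and the indices $i,j$ \emph{twisted}.

Let $i\in S$ be twisted. By \eqref{eq:flux}, the sum $\sum_j\mu_{ij}$ is a positive integer. By Lemma \ref{lem:support}(3) it is at most $\sum_j\sigma_{ij}=1-z_i$. Hence
\begin{equation}\label{eq:twisted}
z_i=0,\qquad\sum_j\mu_{ij}=1,\qquad\sigma_{ij}=\mu_{ij}\ \text{ for all }j.
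\end{equation}
In particular, $S$ contains every $j$ for which $e_{ij}$ is not twisted. We will combine this with the fact that there is a line through any two points, so that $s$ can be chosen with zeros retracting to any two given trees.

Suppose first that some edge, say $e_{12}$, is twisted and that some index $h$ is not. Choose $s$ with $z_1,z_2\ge1$. Then $1,2\notin S$ by \eqref{eq:twisted}. If an untwisted index $i$ were in $S$, its slopes would be nonnegative integers with sum at most $1$. One of $\sigma_{i1},\sigma_{i2}$ would then vanish, putting $1$ or $2$ in $S$. So all indices in $S$ are twisted. But $e_{i_0h}$ is not twisted, so $h\in S$, a contradiction.

Suppose next that every index is twisted. Call the connected components of the graph of untwisted edges on $\{1,\dots,d\}$ \emph{blocks}. Call a block \emph{light} if $\sum_j\mu_{ij}=1$ for each of its indices $i$. By \eqref{eq:twisted}, the set $S$ is a nonempty union of light blocks, and we can choose $s$ so that $S$ avoids any two given blocks. So there are at least three light blocks. Take three of them, of sizes $n_1,n_2,n_3$. Every edge between different blocks is twisted. Summing $\mu_{ij}$ over all $j$ and all $i$ in the three blocks gives
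\[n_1+n_2+n_3\geq n_1n_2+n_2n_3+n_3n_1,\]
with strict inequality if there is any further index. This forces $n_1=n_2=n_3=1$ and $d=3$, again a contradiction.
\end{proof}

For each $i$, let $l_i$ be a linear form vanishing at two distinct points of $C(K)$ that retract to $T_i$. Write $f_i=f_{l_i}$, and scale $l_i$ so that $\min f_i=0$.

\begin{lemma}\label{lem:bump}
We have $f_i>4d\delta$ on $T_i$. For $j\ne i$, we have $f_i\le2d\delta$ on $T_j$, no zero of $l_i$ retracts to $T_j$, and $f_i$ leaves $T_j$ along $e_{ji}$ with slope $1$. On every edge $e_{jh}$ with $j,h\ne i$, the function $f_i$ is constant.
\end{lemma}

\begin{proof}
Take $s=l_i$. Since $z_i\geq2$, some $\sigma_{ij}$ is negative by \eqref{eq:flux}. By Lemma \ref{lem:support} we have $i\notin S$ and $f_i\ge\Lambda/r-d\delta$ on $T_i$. This bound exceeds $4d\delta$ because $d^2>5r$.

For $j\in S$, the slopes $\sigma_{jh}$ are nonnegative integers with sum $1-z_j$, and $\sigma_{ji}\neq0$. So $\sigma_{ji}=1$, $z_j=0$, and all other $\sigma_{jh}$ vanish. Thus $S$ consists of all $j\ne i$. On $e_{jh}$ the function $f_i$ is concave with slope zero at both ends, so it is constant. Every $T_j$ with $j\neq i,i_0$ is joined to $T_{i_0}$ by such an edge, so Lemma \ref{lem:support}(1) gives $f_i\le2d\delta$ on $T_j$.
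\end{proof}

\begin{prop}\label{prop:necessary}
The lines defined by $l_1,\dots,l_d$ are in general position, and their trees are $T_1,\dots,T_d$.
\end{prop}

\begin{proof}
Consider a nontrivial combination $\alpha l_a+\beta l_b+\gamma l_c$ with $a,b,c$ distinct, and say that $\alpha$ has the least valuation among the coefficients. At the midpoint of $e_{bc}$, Lemma \ref{lem:bump} and concavity give $f_b,f_c>2d\delta\ge f_a$. The first term dominates there, so the combination is nonzero. This proves general position.

Put $w_{abc}=\val[abc]$. For distinct $j,a,b,c$, Cramer's rule gives
\[l_j=\alpha l_a+\beta l_b+\gamma l_c,\qquad\beta=\pm\frac{[jac]}{[abc]},\quad\gamma=\pm\frac{[jab]}{[abc]}.\]
Since $\min f_j=0$ and $f_a,f_b,f_c\geq0$, one of the coefficients has valuation at most $0$. So on $T_j$ the minimum of the three functions
\[\val\alpha+f_a,\qquad\val\beta+f_b,\qquad\val\gamma+f_c\]
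is at most $2d\delta$, and is strictly less than $f_j$. This minimum must therefore be attained at least twice at each point of $e_{ja}$ close to $p_{ja}$. There the first function has slope $1$ and the other two are constant, so the two constants are equal. That is,
\begin{equation}\label{eq:diff}
w_{jac}-w_{jab}=(f_c-f_b)(p_{ja}).
\end{equation}

By \eqref{eq:laplace} and Lemma \ref{lem:bump}, the outgoing slopes of $f_c-f_b$ add up to zero at every point of $T_j$. This function leaves $T_j$ with slope $1$ along $e_{jc}$, slope $-1$ along $e_{jb}$, and slope $0$ along the other connecting edges. Since $T_j$ is a tree, the function has slope $1$ along $[p_{jb},p_{jc}]$ and slope $0$ on the rest of $T_j$. Subtracting the equations \eqref{eq:diff} for $a$ and $a'$ now gives \eqref{eq:overlap}.
\end{proof}

\section{Smoothing line arrangements}\label{sec:smoothing}

In this section we smooth a line arrangement so as to obtain connecting edges of prescribed lengths. Lemma \ref{lem:morse} gives a normal form near each node, and Proposition \ref{prop:sufficient} assembles the local pieces. We then deduce Theorem \ref{thm:grass} and apply it to septics. We write $R\langle\eta\rangle$ for the ring of power series in a finite set of variables $\eta$ whose coefficients lie in $R$ and tend to zero.

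\begin{lemma}\label{lem:morse}
Let $\pi\in K^*$ have positive valuation, and let $\psi\in\pi R\langle\eta,u,v\rangle$ vanish at $u=v=0$. There is a change of the coordinates $u,v$ over $R\langle\eta\rangle$, congruent to the identity modulo $\pi$, that takes $uv+\psi$ to $uv+c$ with $c\in\pi^2R\langle\eta\rangle$.
\end{lemma}

\begin{proof}
Write $\psi=u\psi_1+v\psi_2$ with $\psi_1,\psi_2$ divisible by $\pi$. The substitution $(u,v)\mapsto(u-\psi_2,v-\psi_1)$ takes $uv+\psi$ to $uv$ modulo $\pi^2$. Set aside the part of the remainder that is free of $u,v$, and repeat with $\pi^2,\pi^4,\dots$ in place of $\pi$. The process converges.
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $T_1,\dots,T_d$ be the trees of an arrangement in general position, with diameters at most $\delta$. For any numbers $\ell_{ij}>28\delta$, the graph of complete type with these trees and with connecting edges of lengths $\ell_{ij}$ is the skeleton of a smooth plane curve of degree $d$.
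\end{prop}

\begin{proof}
Normalize the forms $l_i$ as in Lemma \ref{lem:normalize}, and put $\rho=7\delta$. Since $\ell_{ij}>4\rho$, we can choose $\theta$ and $M$ with
\[\rho<\theta,\qquad2\theta<M,\qquad M+2\rho\le\ell_{ij}\ \text{ for all }i,j.\]
We evaluate forms at primitive coordinate vectors of points of $\PP^{2,\mathrm{an}}$. By Cramer's rule, at any point at most two of the numbers $\val l_i$ exceed $\rho$. Let $P_{ij}=L_i\cap L_j$, and choose a primitive linear form $m$ with $\val m(P_{ij})=0$ for all $i,j$. For parameters $\eps_{ij}=\eps_{ji}$ of valuation at least $M$, let $C$ be the curve defined by
\[F=\prod_h l_h+m^2\sum_{i<j}\eps_{ij}\prod_{h\ne i,j}l_h.\]
On $C$ the two largest of the numbers $\val l_i$ have sum at least $M$, since otherwise the first term of $F$ dominates. So $C^{\mathrm{an}}$ is covered by the regions
\[B_{ij}=\{\val l_i\geq\theta,\ \val l_j\ge\theta\},\qquad U_i=\{\val l_i\ge M-\theta,\ \val l_j\le\theta\text{ for all }j\ne i\}.\]

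We begin with $U_i$. Let $W_i\subset L_i^{\mathrm{an}}$ be the complement of the $d-1$ disjoint open discs $\{\val l_j>\theta\}$. Choose coordinates over $R$ of which $l_i$ is one, and project onto $L_i$. Since $M-\theta>\theta$, this makes $U_i$ a bundle of closed discs over $W_i$. The equation of $C$ there is
\[l_i+\sum_{j\ne i}\eps_{ij}\frac{m^2}{l_j}+l_i\sum_{\substack{j<h\\ j,h\neq i}}\eps_{jh}\frac{m^2}{l_jl_h}=0.\]
On each standard chart, divide both the equation and $l_i$ by a scalar of valuation $M-\theta$, and call the resulting fiber coordinate $y$. The equation then has integral coefficients. Up to terms of positive valuation, it is $y$ plus a function on $W_i$. By Hensel's lemma, $C^{\mathrm{an}}\cap U_i$ projects isomorphically onto $W_i$.

Next consider $B_{ij}$. The cross product of $l_i$ and $l_j$ is a multiple of $P_{ij}$ that divides $[ijh]$, so $\val\det(l_i,l_j,m)\le\rho$. Hence every primitive form $l$ can be written as $\alpha l_i+\beta l_j+\gamma m$ with $\val\alpha,\val\beta\ge-\rho$ and $\gamma=l(P_{ij})/m(P_{ij})\in R$. Applying this to the coordinates shows that $\val m=0$ on $B_{ij}$. If $\val\tau=\theta$, the functions $u=l_i/(\tau m)$ and $v=l_j/(\tau m)$ therefore identify $B_{ij}$ with the closed unit bidisc. For $l=l_h$ with $h\neq i,j$, the ratios $\alpha/\gamma$ and $\beta/\gamma$ are integral determinants divided by $[ijh]$, so they have valuation at least $-\rho$. Also $\val\gamma\le\rho$. Thus $m/l_h$ is a convergent series in $u,v$ whose coefficients have valuation at least $-\rho$.

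Dividing $F$ by $\tau^2m^2\prod_{h\neq i,j}l_h$, we obtain the equation
\[uv+\frac{\eps_{ij}}{\tau^2}+\psi=0,\qquad
\psi=\sum_{h}(\eps_{ih}v+\eps_{jh}u)\frac{m}{\tau l_h}+uv\sum_{h<h'}\eps_{hh'}\frac{m^2}{l_hl_{h'}},\]
where $h,h'\ne i,j$. Write $\eps=t\eta$ with $\val t=M$, and regard the $\eta_{ab}$ as variables. The coefficients of $\psi$ have valuation at least $M-\theta-\rho>0$. By Lemma \ref{lem:morse} the equation becomes $uv=-q_{ij}(\eta)/\tau^2$, where the coefficients of $q_{ij}-t\eta_{ij}$ have valuation at least $2M-2\rho>M$. The map $\eta\mapsto(q_{ij}(\eta)/t)$ is thus congruent to the identity modulo an element of positive valuation, so it is a bijection of $R^{\binom d2}$. We can therefore give the $q_{ij}$ any finite valuations that are at least $M$. Then $C^{\mathrm{an}}\cap B_{ij}$ is a closed annulus of modulus $\val q_{ij}-2\theta$, with one boundary circle in $U_i$ and the other in $U_j$.

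All the pieces are smooth, so $C$ is smooth. Let $\zeta_{ij}\in W_i$ be the boundary point of the disc around $P_{ij}$. The skeleton of $C$ is obtained by joining the convex hulls of the points $\zeta_{ij}$ in the $W_i$ along the skeletons of the annuli, since the complement of this graph is a union of open discs. The convex hull in $W_i$ is $T_i$ with a segment of some length $a_{ij}$ attached at each $p_{ij}$. So the skeleton has complete type, with the given trees, and $e_{ij}$ has length
\[\val q_{ij}-2\theta+a_{ij}+a_{ji}.\]

The numbers $a_{ij}$ do not depend on $\eps$, and we claim that $a_{ij}\le\theta+\rho$. Let $\xi$ be the Gauss point of $L_i$. Along the path from $\xi$ to $P_{ij}$, the function $\val l_j$ is nonnegative and has slope $1$. So $\zeta_{ij}$ is within $\theta$ of $\xi$. The paths from $\xi$ to two different nodes separate within $\rho$ of $\xi$, and $T_i$ contains one of these points of separation. This proves the claim. The valuation of $q_{ij}$ needed to obtain the length $\ell_{ij}$ is therefore at least $\ell_{ij}-2\rho\ge M$, so it can be attained.
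\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grass}]
One direction is Proposition \ref{prop:necessary}. The other is Proposition \ref{prop:sufficient}, since $d^3>28$.
\end{proof}

\begin{example}\label{ex:fano}
Start with the incidence graph of the seven points and seven lines of $\PP^2(\FF_2)$, with all edges of length $1$. Replace each of the seven point vertices by a triangle whose edges have any lengths greater than $686$. The result $\Gamma$ is a trivalent graph of genus $15$. It is a stretched graph of complete type with $d=7$ and $\delta=2$, whose connecting edges are the edges of the triangles. Its trees are induced by the array with $w_{abc}=1$ for concurrent triples of lines and $w_{abc}=0$ otherwise.

If $\Gamma\in\TT_7(K)$, then by Theorem \ref{thm:grass} and Lemma \ref{lem:lineality} there are seven forms with $\val[abc]=w_{abc}$. Take three of them with $w_{abc}=0$ as coordinates and reduce to $k$. This realizes the Fano configuration, so $k$ has characteristic $2$. Conversely, suppose $K$ has characteristic $2$, and let $\val t=1$. Adding general elements of $t\overline{\FF}_2$ to the coefficients of the seven nonzero forms over $\FF_2$ gives $\val[abc]=w_{abc}$. So in equal characteristic, $\Gamma$ is the skeleton of a smooth plane septic if and only if the characteristic is $2$.
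\end{example}

\section{Trivalent graphs and universality}\label{sec:universal}

Throughout this section $Y\subseteq\mathbb{G}_m^n$ is a closed subscheme over $\ZZ$, the field $K$ has equal characteristic, and $u\in\RR^n$ is close to $0$. In Lemma \ref{lem:multiplicative} we replace the equations of $Y$ by multiplicative relations among small quantities. We then encode these relations by lines, and show in Lemma \ref{lem:determined} that the valuations of all determinants of these lines are known in advance. After a perturbation, Lemma \ref{lem:trivalent} shows that the resulting trees are trivalent. Theorem \ref{thm:grass} then transfers the construction to plane curves.

Let $Y$ be defined by Laurent polynomials $\phi_j=\sum_{\nu\in I_j}c_\nu X^{\alpha_\nu}$. By repeating monomials we may take every $c_\nu$ to be $\pm1$. Introduce unknowns $\eps_0,\dots,\eps_n$, an unknown $\eps_\nu$ for each term, and two unknowns $\eps_{j+},\eps_{j-}$ for each $j$. We prescribe their valuations to be
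\[\val\eps_0=2,\qquad\val\eps_i=2+u_i,\qquad\val\eps_\nu=2+\alpha_\nu\cdot u,\qquad\val\eps_{j\pm}=3,\]
and consider the equations
\begin{equation}\label{eq:system}
\eps_\nu=\eps_0\prod_{i=1}^n(\eps_i/\eps_0)^{\alpha_{\nu,i}},\qquad\qquad
\prod_{\nu\in I_j}(1+\eps_\nu)^{c_\nu}=\frac{1+\eps_{j+}}{1+\eps_{j-}}.
\end{equation}
An equation holds \emph{approximately} if the quotient of its two sides differs from $1$ by an element of valuation at least $4$.

\begin{lemma}\label{lem:multiplicative}
For $u$ sufficiently close to $0$, the following are equivalent:
\begin{enumerate}
\item $u\in\trop(Y_K)$;
\item the system \eqref{eq:system} has a solution in $K$ with the prescribed valuations;
\item it has an approximate solution in $K$ with the prescribed valuations.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $|\alpha_\nu\cdot u|<1/2$ for all $\nu$, and write $X_i=\eps_i/\eps_0$. If the first equations in \eqref{eq:system} hold approximately, then
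\begin{equation}\label{eq:expand}
\prod_{\nu\in I_j}(1+\eps_\nu)^{c_\nu}=1+\eps_0\phi_j(X)+(\text{terms of valuation}>3).
\end{equation}
Given $X\in Y(K)$ of valuation $u$, choose $\eps_0$ of valuation $2$ and put $\eps_i=\eps_0X_i$ and $\eps_\nu=\eps_0X^{\alpha_\nu}$. Choose $\eps_{j-}$ of valuation $3$ and solve for $\eps_{j+}$. By \eqref{eq:expand} it also has valuation $3$. So (1) implies (2), which implies (3).

Assume (3). Then $\val X=u$, and \eqref{eq:expand} gives $\val\phi_j(X)\ge1$ for all $j$. The valuation is trivial on the algebraic closure of the prime field of $K$. Over that field the ideal of $Y$ has a finite tropical basis \cite[\S\S2.6, 3.2]{MS}: we have $u\in\trop(Y_K)$ if, for each element $\chi$ of the basis, the minimum of $\alpha\cdot u$ over the exponents $\alpha$ of $\chi$ is attained at least twice. Writing $\chi$ as a fixed combination of the $\phi_j$ gives $\val\chi(X)\ge1-O(|u|)$. Each term of $\chi(X)$ has valuation $O(|u|)$. For small $u$ the minimum is therefore attained at least twice.
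\end{proof}

We now rewrite \eqref{eq:system} in terms of quantities that we call \emph{values}. From here on, $\nu$ ranges over the indices of all the unknowns. For each $\nu$ introduce three values
\[A_\nu,\qquad E_\nu,\qquad A'_\nu=A_\nu+E_\nu,\]
with $\eps_\nu=E_\nu/A_\nu$ and $1+\eps_\nu=A'_\nu/A_\nu$. We prescribe the numbers $\val A_\nu$ to be distinct multiples of $10$; this determines $\val E_\nu$ and $\val A'_\nu$. Each equation in \eqref{eq:system} takes the form $P_1\cdots P_N=Q_1\cdots Q_N$, where $N\geq2$ and the factors are values.

For each such equation introduce $4N$ new \emph{auxiliary} values $B_1,D_1,\dots,B_{2N},D_{2N}$ and form two cyclic words. The first is $(B_1,D_1,\dots,B_{2N},D_{2N})$. The second is the concatenation, for $i=1,\dots,N$, of the words
\[(P_i,\ D_{2i-1},\ B_{2i-1},\ Q_i,\ B_{2i},\ D_{2i}).\]
The \emph{alternating product} of a word $(a_1,a_2,a_3,\dots)$ is $a_1a_2^{-1}a_3\cdots$. The two cyclic words both have alternating product $1$ if and only if $\prod B_i=\prod D_i$ and the original equation holds.

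We prescribe integer valuations for the auxiliary values, independent of $u$ and subject to $\sum\val B_i=\sum\val D_i$, so that the following hold at $u=0$, and hence nearby.
\begin{enumerate}
\item[(a)] Distinct values have distinct valuations, except that $\val A_\nu=\val A'_\nu$.
\item[(b)] The alternating product of a nonempty proper cyclic subword of even length has nonzero valuation.
\item[(c)] If a cyclic subword and its complement both have odd length at least $3$, then its alternating product does not have the valuation of any value.
\end{enumerate}
Here subwords consist of consecutive letters. Any two consecutive letters include an auxiliary one, any three include two, and no auxiliary letter is repeated within a word. So each condition on the auxiliary valuations involves some of the letters of a word and omits others, and it excludes only a proper affine subspace of the allowed choices. Such valuations therefore exist. We may also add any number of unused values satisfying (a), which will increase $d$ as we please.

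Next we define the lines. We write linear forms in the basis $1,x,y$, where $1$ defines the line at infinity.
\begin{itemize}
\item The \emph{vertical} forms are $1$, $x$, and $x-a$ for each value $a$.
\item We include the form $y$.
\item For each $\nu$, a \emph{sum gadget} with a parameter $z$ consists of
\[y-zx,\qquad y-z(x-A_\nu),\qquad y-zE_\nu.\]
\item For each cyclic word $(a_1,\dots,a_{2s})$, a \emph{cycle gadget} with parameters $z_i$, $i\in\ZZ/2s$, consists of the forms $y-z_i$ for even $i$ and $y-z_ix$ for odd $i$. We require the lines numbered $i-1$ and $i$ to meet on $x=a_i$, that is,
\begin{equation}\label{eq:cycle}
z_i=z_{i-1}/a_i\ \text{ for odd }i,\qquad z_i=z_{i-1}a_i\ \text{ for even }i.
\end{equation}
\end{itemize}
The sum gadget is von Staudt's construction of addition. The cycle gadget is a balanced cycle in a Dowling geometry \cite{Dowling}; it exists exactly when its word has alternating product $1$. We call $z$, respectively $z_0$, the \emph{scale} of the gadget. Prescribing the valuation of $z_0$ prescribes those of all $z_i$. These are consistent around the cycle, since \eqref{eq:system} holds at the level of valuations for every $u$. Let $d$ be the total number of lines.

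A \emph{realization} of a subset of the lines over a valued field is a choice of all values, and of the parameters occurring in that subset, with the prescribed valuations. We require $A'_\nu=A_\nu+E_\nu$, and we require \eqref{eq:cycle} whenever both of its lines are in the subset. We do not require \eqref{eq:system}.

\begin{lemma}\label{lem:determined}
One can prescribe integer valuations for the scales so that the following holds. For each triple of lines there is a function $w_{abc}(u)$, either identically $\infty$ or affine near $0$ with $w_{abc}(0)\in\ZZ$, such that $\val[abc]=w_{abc}(u)$ in every realization of that triple, over every valued field.
\end{lemma}

\begin{proof}
Call a quantity \emph{determined} if its valuation is given by such a function. Let $\wedge$ be the determinant on the span of $1$ and $x$. For vertical forms $\pi,\pi'$, the quantity $\pi\wedge\pi'$ is determined, by (a) and the identity $A'_\nu-A_\nu=E_\nu$. Every other form is $y-\lambda$, where $\lambda$ is a determined multiple of a vertical form. The determinant of three vertical forms vanishes. Up to sign, the other determinants are
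\[\pi\wedge\pi',\qquad(\lambda_1-\lambda_2)\wedge\pi,\qquad(\lambda_1-\lambda_2)\wedge(\lambda_1-\lambda_3).\]

First suppose that the $\lambda_i$ belong to one gadget, where we count $\lambda=0$ as belonging to every gadget. In a sum gadget the differences $\lambda_1-\lambda_2$ are, up to sign,
\[zx,\quad z(x-A_\nu),\quad zE_\nu,\quad zA_\nu,\quad z(x-E_\nu),\quad z(x-A'_\nu).\]
All are determined multiples of vertical forms, which settles this case.

In a cycle gadget, the difference of two constants, or of two multiples of $x$, is a determined multiple of a vertical form by (b). The same holds for two consecutive lines by \eqref{eq:cycle}. Any other difference is $\pm z_i(x-a)$, where $a$ is an alternating product as in (c). Its wedge with each vertical form is determined by (c). So $(\lambda_1-\lambda_2)\wedge\pi$ is always determined. Among any three $\lambda_i$, two are constants or two are multiples of $x$. Numbering these $\lambda_1,\lambda_2$, we see that the third kind of determinant is determined as well.

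Now suppose that more than one gadget is involved. We split the determinant into terms as follows:
\[\lambda_1\wedge\pi-\lambda_2\wedge\pi,\qquad
\lambda_1\wedge\lambda_2+(\lambda_2-\lambda_1)\wedge\lambda_3,\qquad
\lambda_1\wedge\lambda_2+\lambda_2\wedge\lambda_3+\lambda_3\wedge\lambda_1.\]
We use the second expression when $\lambda_1,\lambda_2$ belong to the same gadget, and the third when there are three gadgets. Each term is determined by what we have shown, and the terms of one expression are homogeneous of different multidegrees in the scales. If the valuations of the scales avoid finitely many hyperplanes, the nonzero terms have distinct valuations at $u=0$. Their sum is then determined.
\end{proof}

The lines are not yet in general position, so we perturb them. Choose an integer $H$ bounding $|w_{abc}(u)|$ for all finite entries and all $u$ near $0$, and put $\Omega=5H+4$. Number the $3(d-3)$ coefficients of the forms other than $1,x,y$ as $0,1,2,\dots$. To \emph{perturb} a realization, add an element $\tau_s$ of valuation $2^s\Omega$ to coefficient number $s$.

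By multilinearity, a perturbed determinant is a sum of terms, each a product of distinct $\tau_s$ times an unperturbed determinant in which some rows have been replaced by $1$, $x$ or $y$. At least one term is nonzero. Different products of the $\tau_s$ have valuations differing by at least $\Omega>2H$, so one term dominates, and $w$ determines which one. Thus the perturbed determinants have valuations $\widetilde w_{abc}(u)$ that are finite, affine in $u$, integral at $0$, and independent of all choices. Moreover,
\begin{equation}\label{eq:perturb}
\widetilde w_{abc}=w_{abc}\ \text{ if }w_{abc}\ne\infty,\qquad\widetilde w_{abc}\ge\Omega-H\ \text{ otherwise}.
\end{equation}
Note that $\widetilde w(u)$ is defined whether or not the full set of lines has a realization.

\begin{lemma}\label{lem:trivalent}
For the array $\widetilde w(u)$, every minimum in \eqref{eq:fourpoint} is attained exactly twice.
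\end{lemma}

\begin{proof}
Fix five lines $j,a,b,c,e$. We realize them, together with $1,x,y$, over the field $\FF_2((t^\RR))$ of Hahn series. Take each value other than the $A'_\nu$ to be the appropriate power of $t$, and put $A'_\nu=A_\nu+E_\nu$. Every cycle gadget has at least eight lines, so the chosen lines meet it in a union of proper arcs. We can solve \eqref{eq:cycle} along each arc. Now perturb this realization. The three sums \eqref{eq:fourpoint} are the valuations of the terms of the Pl\"ucker relation
\[[jab][jce]-[jac][jbe]+[jae][jbc]=0,\]
so their minimum is attained at least twice. It is not attained three times, since three nonzero elements of the residue field $\FF_2$ cannot add up to zero.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma(u)$ be the graph of complete type whose trees are induced by $\widetilde w(u)$, and whose connecting edges all have one fixed integer length, large enough to make $\Gamma(u)$ stretched for $u$ near $0$. By Lemma \ref{lem:trivalent}, it is trivalent, and its combinatorial type is constant near $0$. Its edge lengths are affine in $u$ by \eqref{eq:overlap}. The family is injective, because $2+u_i=\val(E_i/A_i)$ is an overlap \eqref{eq:overlap} in the tree of $y$, formed from the lines $1,x,x-A_i,x-E_i$.

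Suppose $u\in\trop(Y_K)$. By Lemma \ref{lem:multiplicative}, the system \eqref{eq:system} has a solution. Choose corresponding values in $K$ with the prescribed valuations and with $\prod B_i=\prod D_i$ for each equation. All the cyclic words have alternating product $1$, so we obtain a realization of all $d$ lines. Its perturbation is an arrangement in general position with the trees of $\Gamma(u)$. By Theorem \ref{thm:grass}, $\Gamma(u)\in\TT_d(K)$.

Conversely, suppose $\Gamma(u)\in\TT_d(K)$. By Theorem \ref{thm:grass} and Lemma \ref{lem:lineality}, there are $d$ forms over $K$ with $\val[abc]=\widetilde w_{abc}(u)$. The three forms labelled $1,x,y$ have a determinant of valuation $0$, so we may take them as coordinates without changing any valuations. The coefficients of the other forms are then determinants, and have valuation at least $-H$. Divide each of these forms by its coefficient of $x$ if its label is vertical, and by its coefficient of $y$ otherwise. These coefficients have valuation $0$.

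Now erase every coefficient whose entry in $w$ is $\infty$. By \eqref{eq:perturb}, this changes each determinant by an element of valuation at least $\Omega-3H$. Hence every determinant with $w_{abc}=\infty$ now has valuation at least $\Omega-3H$. The vertical forms are $1$, $x$ and forms $x-a$, and they define values in $K$ with the prescribed valuations.

The forms of a cycle gadget are $y-z_i$ and $y-z_ix$. For two consecutive lines $y-z$ and $y-z'x$ with corresponding letter $a$, the determinant $z-az'$ has valuation at least $\Omega-3H$, while $\val z\le H$. So \eqref{eq:cycle} holds approximately. Going around the two cycles of an equation shows that $P_1\cdots P_N=Q_1\cdots Q_N$ holds approximately.

The forms of a sum gadget are $y-zx$, $y-z'x+z''$ and $y-z'''$. The four determinants
\[z-z',\qquad z'A_\nu-z'',\qquad zE_\nu-z''',\qquad z'A'_\nu-z''-z'''\]
vanish in any realization, so here they have valuation at least $\Omega-3H$. Multiplying the first by $E_\nu$, adding the fourth, and subtracting the other two gives $z'(A'_\nu-A_\nu-E_\nu)$. This therefore has valuation at least $\Omega-4H$. Since $\val(z'A_\nu)=\val z''\le H$ and $\Omega-5H=4$, the equation $A'_\nu/A_\nu=1+E_\nu/A_\nu$ holds approximately.

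It follows that $\eps_\nu=E_\nu/A_\nu$ is an approximate solution of \eqref{eq:system}. By Lemma \ref{lem:multiplicative}, $u\in\trop(Y_K)$.

Finally, $0\in\trop(Y_K)$ if and only if $Y(k)\ne\emptyset$. A point of valuation $0$ reduces to a point over $k$. Conversely, if $Y(k)\neq\emptyset$, then $Y$ has a point over the algebraic closure of the prime field, which lies in $K$ and is trivially valued.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), let $N$ be the product of the primes in $S$, and apply Theorem \ref{thm:main} to the subschemes of $\mathbb{G}_m$ defined by $N=0$ and by $NX=1$.

For (2), introduce extra variables to bring every equation into one of the forms $X=1$, $X+X'=X''$ and $XX'=X''$. Then replace each variable by a difference of two invertible variables. This takes polynomial time and preserves solvability over $k$. For the resulting $Y$, the number $d$ of lines is polynomial in the size of the input. The valuations of the auxiliary values and of the scales must avoid polynomially many hyperplanes, and we can find suitable ones by trying polynomially many integer points on a moment curve in the space of allowed choices. The proof of Lemma \ref{lem:determined} then computes $w(0)$, from which we compute $\widetilde w(0)$ and its trees. All numbers involved have polynomially many digits, so $\Gamma(0)$ is computed in polynomial time. Solvability of polynomial systems over $k$ is NP-hard, since it includes Boolean satisfiability.
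\end{proof}

\end{document}
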